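\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\def\re{{\mathbb R}}
\def\Hy{{\mathbb H}^2}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Helicity and convex Hamiltonians]{Helicity and the Ma\~n\'e critical value for convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the volume enclosed by the Ma\~n\'e critical level of any Tonelli Hamiltonian in a magnetic field on a closed surface of genus $\geq 2$. It says that the helicity is non-negative. For Riemannian metrics the only extremal is the horocycle flow. In general there are infinitely many dimensions of extremals: levels without closed orbits that are $C^r$, but not $C^\infty$, orbit equivalent to the horocycle flow.
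\end{abstract}

\maketitle

\section{Results}
Let $\omega=d\tau$ be a nowhere vanishing exact 2-form on a closed oriented 3-manifold $Y$. Its kernel directs a volume preserving flow, whose {\it helicity} is
\[\cH:=\int_Y\tau\wedge d\tau .\]
This number depends only on $\omega$; see \cite{AK}.

Our flows arise as follows. Let $M$ be a closed oriented surface with Euler characteristic $\chi<0$, and let $\sigma$ be a 2-form on $M$ with integral $[\sigma]$. Give $T^*M$ the symplectic form $-d\lambda+\pr^*\sigma$, where $\lambda$ is the Liouville form and $\pr$ is the projection to $M$. Let $H:T^*M\to\re$ be a {\it Tonelli Hamiltonian}, that is, a smooth function which on each fibre is superlinear and has positive definite Hessian. If the level $\{H=k\}$ meets every fibre in a circle, its helicity is
\begin{equation}
\cH(k)=2\Vol\{H\leq k\}+[\sigma]^2/\chi,
\label{hel}
\end{equation}
where $\Vol$ is the measure $dx_1dx_2dp_1dp_2$. The {\it Ma\~n\'e critical value} \cite{CIPP,CFP} is
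\[c=c(H,\sigma):=\inf_\theta\,\sup_{x\in\tilde M}H(x,\theta_x),\]
where $\theta$ ranges over the primitives of $\sigma$ on the universal covering $\tilde M$.

The basic example is a Finsler metric $F$, not necessarily reversible, with $H$ half the square of the dual norm (smoothed near the zero section). Suppose $[\sigma]\neq0$, fix the level $H=1/2$ and use the field $s\sigma$. The level is critical for $s=s_c$ and has zero helicity for $s=s_h$, where
\[s_c:=\frac1{\sqrt{2c}},\qquad s_h^2:=\frac{2\pi|\chi|A}{[\sigma]^2},\]
and $A:=\Vol\{H\le 1/2\}/\pi$ is the Holmes--Thompson area.

For Riemannian metrics, Paternain \cite{P} proved that $s_c\leq s_h$, and that equality forces the curvature and the field to be constant. The critical flow is then the horocycle flow, which is the standard example of a magnetic flow without closed orbits \cite{G}. The inequality goes back to \cite{BP} and to an idea of Katok \cite{K}, and it rests on the uniformization theorem. On the other hand, helicity and the critical value are defined with no mention of a conformal structure. This raises two questions:
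\begin{enumerate}[A.]
\item is the inequality true for every convex Hamiltonian?
\item is the horocycle flow the only convex level which is critical and has zero helicity? Is it the only one without closed orbits?
\end{enumerate}
The answer to A is yes, and both parts of B have a negative answer.

\medskip
\noindent{\bf Theorem A.} {\it For every Tonelli Hamiltonian $H$ and every 2-form $\sigma$ on a closed oriented surface of genus $\geq2$,
\[\Vol\{H\leq c(H,\sigma)\}\geq\frac{[\sigma]^2}{2|\chi|}.\]
Thus every level above the critical value has positive helicity, and $s_c\leq s_h$ for every Finsler metric.}

\medskip
\noindent{\bf Theorem B.} {\it Let $g$ be a metric of curvature $-1$ on $M$ with area form $\sigma$, and let $d,r\geq2$ be integers. Every $C^\infty$ neighbourhood of $g$ contains a smooth family of Finsler metrics $F_a$, $a\in[0,1]^d$, with $s_c=s_h=1$, such that the magnetic flow of $(F_a,\sigma)$ on the level $H=1/2$
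\begin{enumerate}[(i)]
\item is $C^r$ orbit equivalent to the horocycle flow of $g$;
\item is not $C^\infty$ orbit equivalent to the horocycle flow of any closed hyperbolic surface;
\item is $C^\infty$ orbit equivalent to at most countably many flows of the family.
\end{enumerate}}
\medskip

By (i) and \cite{F}, these flows are minimal and uniquely ergodic, so they have no closed orbits. As far as we know, they are the first convex energy levels over a surface which have no closed orbits and are not smoothly equivalent to a horocycle flow. The recent smooth counterexample to the Hamiltonian Seifert conjecture in $\re^4$ \cite{GMPR} is built from a plug and is not minimal. Theorem B also gives smooth minimal perturbations of the horocycle flow which are not smoothly conjugate to time changes; compare Ravotti's perturbations of unipotent flows on quotients of $SL(3,\re)$ \cite{R}.

We do not classify all the extremals in Theorem A, although we show that in the Finsler case they have no conjugate points (Remark \ref{conj}). Nor do we settle the question in \cite{P} of which Riemannian levels carry closed orbits.

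In the proof of Theorem A, uniformization of the given metric is replaced by two steps. First, Busemann functions give Lagrangian graphs indexed by the circle at infinity. They meet each fibre in cyclic order, and this bounds the volume from below by a cup product. Cyclic order was used in this way by Burago and Ivanov for tori and discs \cite{BI,I}. Second, we extract from these graphs a geodesic current, in the spirit of \cite{B,O}, and use it to recompute the cup product in an arbitrary hyperbolic metric. It becomes the integral of a square plus an asymptotically non-negative term.

For Theorem B we regard the horocycle flow as the linear action of $\pi_1(M)$ on the plane, and we bend this action, in the sense of \cite{JM}, by a nonlinear area preserving map. The $C^r$ equivalence is a wave operator as in \cite{N}. The flows are told apart by Birkhoff normal forms, detected through a logarithmic singularity as in \cite{DMT}.

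\medskip
\noindent{\it Conventions.} A $C^r$ orbit equivalence is a $C^r$ diffeomorphism taking orbits to orbits. An object and its lift to a covering have the same name.

\section{Proofs}
We begin with (\ref{hel}). Orient the level as the boundary of $\{H\le k\}$. It is isomorphic to the unit circle bundle of $M$, so $\pr^*\sigma$ has a primitive $\eta$ on it, and $\int\eta\wedge d\eta=[\sigma]^2/\chi$ by the Gauss--Bonnet theorem (see \cite[Section 2]{P}). Take $\tau=\lambda-\eta$. The mixed terms integrate to zero because $\lambda\wedge\pr^*\sigma=0$, and $\int\lambda\wedge d\lambda=2\Vol\{H\le k\}$ by Stokes' theorem.

From now on fix a metric of curvature $-1$, with area form $dA$, so that $M=\Gamma\backslash\Hy$, and fix $o\in\Hy$. The circle at infinity $S^1$ is oriented counterclockwise, and $\xi<\eta<\eta'$ refers to its cyclic order. Let $e(x,\xi)$ be the unit covector at $x$ pointing to $\xi$, let $*$ be rotation by $\pi/2$, and let $\nu_x$ be the visual measure on $S^1$, of mass $2\pi$. The formula for the Poisson kernel gives $d_x\nu_x=e\,\nu_x$.

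\subsection{Areas and cocycles}
Let $\alpha,\alpha'$ be finite measures on $S^1$ of total mass zero, with values in the exterior algebra of $T_x^*\Hy$. Cut the circle open and put
\[\langle\alpha,\alpha'\rangle:=\frac14\iint\sgn(\eta-\xi)\,\alpha(d\xi)\wedge\alpha'(d\eta).\]
Moving the cut changes the kernel by a function of the form $f(\xi)-f(\eta)$, so it does not change the result. For covector valued measures the pairing is symmetric. Suppose $\alpha=d_\xi\theta_\xi$ for a right continuous loop of covectors $\theta_\xi$ of bounded variation. Then $\langle\alpha,\alpha\rangle$ is the limit of the signed areas $\frac12\sum\theta_{\xi_i}\wedge\theta_{\xi_{i+1}}$ of inscribed polygons. If moreover $\alpha$ or $\alpha'$ has no atoms, then
\begin{equation}
\langle\alpha,\alpha'\rangle=\frac12\int\theta_\xi\wedge\alpha'(d\xi).
\label{mixed}
\end{equation}

By a {\it cocycle} we mean a $\Gamma$-equivariant family $\mu_{xy}$, $x,y\in\Hy$, of signed measures of mass zero on $S^1$, such that $\mu_{xy}+\mu_{yz}=\mu_{xz}$, together with a {\it derivative} $\alpha$. The latter is a measurable equivariant family $\alpha_x$ of covector valued measures, defined for almost every $x$ and of uniformly bounded total variation. We require that for every half-open arc $J$ the function $x\mapsto\mu_{ox}(J)$ be Lipschitz, with differential $\alpha_x(J)$ almost everywhere. For two cocycles set
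\[Q(\mu,\mu'):=\int_M\langle\alpha,\alpha'\rangle .\]
For example, $\mu^0_{xy}:=\nu_y-\nu_x$ is a cocycle with derivative $\alpha^0=e\,\nu_x=d_\xi\theta^0_\xi$, where $\theta^0_\xi:=-*e(\cdot,\xi)$. We have $\langle\alpha^0,\alpha^0\rangle=\pi\,dA$, and each $\theta^0_\xi$ is a primitive of $dA$ of norm one.

\begin{Lemma}
If $\mu,\mu'$ are cocycles and $\mu_{xy}=q_y-q_x$ for an equivariant family $q_x$ of finite signed measures of mass zero, then $Q(\mu,\mu')=0$.
\label{cob}
\end{Lemma}

\begin{proof}
Divide the circle into consecutive half-open arcs $J_i$. In the sense of distributions,
\[d\sum_{i,j}\sgn(j-i)\,q(J_i)\,\alpha'(J_j)=\sum_{i,j}\sgn(j-i)\,\alpha(J_i)\wedge\alpha'(J_j).\]
As the mesh tends to zero, both sums converge boundedly almost everywhere. Hence $d\langle q,\alpha'\rangle=\langle\alpha,\alpha'\rangle$. The 1-form $\langle q,\alpha'\rangle$ descends to $M$.
\end{proof}

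\subsection{Busemann functions}
Fix $k>c$ and a primitive $\theta$ of $\sigma$ on $\Hy$ with $\sup H(x,\theta_x)<k$. Let $B_x:=\{p:H(x,p)\le k\}$. As in \cite{CIPP},
\[F(x,v):=\max_{p\in B_x}\,(p-\theta_x)(v)\]
is a smooth Finsler metric on $\Hy$ whose geodesics are the projected orbits of energy $k$. It is bi-Lipschitz equivalent to the hyperbolic metric. Write $d_F$ for its distance, and call a minimizing geodesic defined on $[0,\infty)$ a {\it ray}. By the Morse lemma, rays stay uniformly close to hyperbolic rays, and every point of $S^1$ is the endpoint of a ray. Elements of $\Gamma$ change $F$ by exact 1-forms, so they take rays to rays, up to parametrisation.

Choose $\xi_0\in S^1$ with trivial stabiliser in $\Gamma$ and a unit speed ray $z(t)$ ending at $\xi_0$. Put $u(x):=\lim_{t\to\infty}(t-d_F(x,z(t)))$. For $\xi=\gamma\xi_0$ in the dense set $\Xi:=\Gamma\xi_0$, define
\[\theta_\xi:=\gamma_*(\theta+du)=:\theta+du_\xi,\qquad u_\xi(o)=0 .\]
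Then
\begin{equation}
u_\xi(y)-u_\xi(x)\leq d_F(x,y),
\label{dom}
\end{equation}
and from every $x$ there is a ray to $\xi$ such that equality holds for all $y$ on it. We call such a ray {\it calibrated}.

For almost every $x$, all the $u_\xi$ are differentiable at $x$. Then $\theta_\xi(x)$ is the point of $\partial B_x$ whose outer normal is the initial direction of the calibrated ray. Two distinct rays from $x$ never meet again, so their initial directions have the same cyclic order as their endpoints. Therefore $\xi\mapsto\theta_\xi(x)$ is a cyclically monotone map from $\Xi$ to $\partial B_x$.

Taking limits from the right, we obtain Lipschitz functions $u_{\xi+}$ and an equivariant family $\theta_{\xi+}=\theta+du_{\xi+}$ defined for all $\xi\in S^1$. The loop $\xi\mapsto\theta_{\xi+}(x)$ is no longer than $\partial B_x$. Consequently
\[\mu_{xy}:=d_\xi\big(u_{\xi+}(y)-u_{\xi+}(x)\big)\]
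is a cocycle, with derivative $\alpha=d_\xi\theta_{\xi+}$.

\begin{Lemma}
$Q(\mu,\mu)\leq\Vol\{H\leq k\}$ and $Q(\mu,\mu^0)=\pi[\sigma]$.
\label{vol}
\end{Lemma}

\begin{proof}
A polygon with cyclically ordered vertices on $\partial B_x$ has area at most that of $B_x$. This gives the inequality. The 1-form $\int\theta_{\xi+}\,\nu_x(d\xi)$ descends to $M$, and by (\ref{mixed}) its differential is
\[2\pi\sigma+\int e\wedge\theta_{\xi+}\,\nu_x(d\xi)=2\pi\sigma-2\langle\alpha,\alpha^0\rangle .\]
Integrating over $M$ gives the identity.
\end{proof}

\begin{Lemma}
Let $J$ be a compact arc and $J<\eta<\eta'$. If $x$ is close enough to $\eta'$ and $y$ is close enough to $\eta$ in the closed disk, then $\mu_{xy}\geq0$ on $J$.
\label{mon}
\end{Lemma}

\begin{proof}
Enlarge $J$ slightly and take points $\xi<\xi'$ of $\Xi\cap J$. Consider calibrated rays from $x$ to $\xi'$ and from $y$ to $\xi$. Prolong them backwards to $\eta'$ and $\eta$ by paths inside small neighbourhoods of these points. The resulting curves have linked endpoints, so they meet. By the Morse lemma each ray avoids the neighbourhood used for the other, uniformly in $\xi,\xi'$. Thus the rays themselves meet, at a point $z$ say. By (\ref{dom}),
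\begin{align*}
u_{\xi'}(z)-u_{\xi'}(x)&\geq u_\xi(z)-u_\xi(x),\\
u_\xi(z)-u_\xi(y)&\geq u_{\xi'}(z)-u_{\xi'}(y).
\end{align*}
Adding, we see that $u_\xi(y)-u_\xi(x)$ is non-decreasing on $\Xi\cap J$.
\end{proof}

\subsection{A geodesic current}
Denote by $G=(\eta,\xi)$ the hyperbolic geodesic from $\eta$ to $\xi$, and by $h_G$ the signed distance to $G$, positive on its left. For small $\varepsilon>0$, choose a smooth function $S$ with $0\le S'\leq1/\varepsilon$ which equals $0$ on $(-\infty,-\varepsilon]$ and $1$ on $[\varepsilon,\infty)$. Put $S_G:=S\circ h_G$.

\begin{Lemma}
There is a non-negative $\Gamma$-invariant Radon measure $L$ on the space of oriented geodesics with the following property. For each $\varepsilon$ there is an equivariant family $m_x$ of signed measures on $S^1$, with total variation bounded independently of $x$ and $\varepsilon$, such that
\begin{equation}
\mu_{xy}=m_y-m_x+\int\big(S_G(y)-S_G(x)\big)\,\delta_\xi\,dL(G).
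\label{crofton}
\end{equation}
Here $\delta_\xi$ is the unit mass at the final point of $G$.
\end{Lemma}

\begin{proof}
Let $x_j\to\xi_0$, and let $J$ be a compact arc not containing $\xi_0$. By Lemma \ref{mon} there is $y$ with $\mu_{x_jy}\geq0$ on $J$ for large $j$. For $\xi\in\Xi$ near $J$, a calibrated ray from $x_j$ to $\xi$ passes within bounded distance of $y$. Hence $u_\xi(y)-u_\xi(x_j)=d_F(x_j,y)+O(1)$, and $\mu_{x_jy}(J)$ is bounded. So, after passing to a subsequence, $\mu_{x_jo}$ converges weakly on $S^1\setminus\{\xi_0\}$.

For $\eta=\gamma\xi_0$, define the measure $m_{\eta,x}:=\lim_j\mu_{\gamma x_j,x}$ on $S^1\setminus\{\eta\}$. This family is equivariant, and
\begin{equation}
m_{\eta,y}-m_{\eta,x}=\mu_{xy}.
\label{meta}
\end{equation}
By Lemma \ref{mon}, the restriction of $m_{\eta,x}$ to a compact arc is non-decreasing as $\eta$ runs through the complementary arc. Replace $m_{\eta,x}$ by its limit from the right in $\eta$. It is now defined for every $\eta\in S^1$ and keeps these properties. The formula
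\[L\big((\eta,\eta']\times E\big):=m_{\eta',x}(E)-m_{\eta,x}(E),\qquad E\subset J<\eta<\eta',\]
defines a non-negative Radon measure. It is independent of $x$ by (\ref{meta}), and hence $\Gamma$-invariant.

Choose any $\eta_0$ and, away from $\eta_0$, set
\[m_x:=m_{\eta_0,x}+\int\big({\bf 1}_{\{\xi<\eta_0<\eta\}}-S_G(x)\big)\,\delta_\xi\,dL(G).\]
If $\eta$ is just after $\xi$, then $x$ is far to the right of $G$; if $\eta$ is just before $\xi$, it is far to the left. So when $x$ stays in a compact set and $\xi$ in a compact arc avoiding $\eta_0$, the integrand is supported in a compact set of geodesics independent of $\varepsilon$. By the definition of $L$, moving $\eta_0$ changes the two terms by opposite amounts. Thus $m_x$ is well defined on the whole circle, equivariant, and uniformly bounded. Finally (\ref{meta}) gives (\ref{crofton}).
\end{proof}

\subsection{End of the proof of Theorem A}
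Below, constants do not depend on $\varepsilon$. Let $n(x):=m_x(S^1)/2\pi$, a uniformly bounded function on $M$. Taking total masses in (\ref{crofton}) shows that $n$ is smooth and $2\pi\,dn=-\int dS_G\,dL$. The measures $q_x:=m_x-n(x)\nu_x$ have mass zero, and $\mu'_{xy}:=\mu_{xy}-(q_y-q_x)$ is a cocycle with derivative
\[n\,\alpha^0+\beta,\qquad\beta:=\int dS_G\,\Big(\delta_\xi-\frac{\nu_x}{2\pi}\Big)\,dL(G).\]
By Lemma \ref{cob} we may replace $\mu$ by $\mu'$ in Lemma \ref{vol}.

Put $\ell(x):=\int S'(h_G(x))\,dL(G)$. Then $\ell\leq C/\varepsilon$, and $\int_M\ell\,dA\leq C$ by Fubini's theorem. Where $|h_G|<\varepsilon$ we have
\begin{equation}
dh_G=*e(x,\xi)+O(\varepsilon).
\label{dh}
\end{equation}
Since $\theta^0_\xi$ has mean zero for $\nu_x$, (\ref{mixed}) and (\ref{dh}) give
\[\langle\alpha^0,\beta\rangle=\frac12\int\theta^0_\xi\wedge dS_G\,dL=O(\varepsilon\ell).\]
Therefore
\begin{equation}
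\begin{split}
[\sigma]&=\int_Mn\,dA+O(\varepsilon),\\
Q(\mu,\mu)&=\pi\int_Mn^2\,dA+\int_M\langle\beta,\beta\rangle+O(\varepsilon).
\end{split}
\label{square}
\end{equation}

\begin{Lemma}
$\int_M\langle\beta,\beta\rangle\geq-C\varepsilon$.
\label{pos}
\end{Lemma}

\begin{proof}
Let $G,G'$ have final points $\xi,\xi'$. If $\xi\ne\xi'$, let $t\in(0,2\pi)$ be the angle at $x$ from $\xi$ to $\xi'$ and put $K:=\pi-t$. If $\xi=\xi'$, put $K:=0$. The definition of the pairing gives
\[\langle\beta,\beta\rangle=\frac1{4\pi}\iint K\,dS_G\wedge dS_{G'}\;dL(G)\,dL(G').\]
Only points of $U:=\{|h_G|<\varepsilon,\ |h_{G'}|<\varepsilon\}$ contribute. Write $dh_G\wedge dh_{G'}=D\,dA$. By (\ref{dh}), $D=\sin t+O(\varepsilon)$ on $U$.

Suppose first that $G$ and $G'$ cross or share an endpoint. We claim that $KD\geq-C\varepsilon^2$ on $U$. This is clear if $\xi=\xi'$. If $|t-\pi|\leq\pi/2$, then $KD\geq\frac2\pi K^2-C\varepsilon|K|$, which suffices. By symmetry it remains to treat $0<t<\pi/2$. Then $\xi'$ lies to the left of $G$, and the geodesics either cross or have the same initial point. They have no common perpendicular, so $D$ does not vanish anywhere in $\Hy$. If they cross, $D>0$ at the crossing. Otherwise we may take $\sinh h_G=x_1/x_2$ and $\sinh h_{G'}=(x_1-1)/x_2$ in the upper half plane, and again $D>0$. The claim follows.

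Suppose now that $G$ and $G'$ have disjoint closures. Since they do not cross, $\sin t=O(\varepsilon)$ and $D=O(\varepsilon)$ on $U$. The set $U$ is convex, so $K$ is within $O(\varepsilon)$ of a single value $K_0(G,G')\in\{0,\pm\pi\}$ on all of $U$. Thus $KD=K_0D+O(\varepsilon^2)$. Reflection in the common perpendicular preserves $h_G$ and $h_{G'}$ and reverses orientation, so
\[\int_{\Hy}K_0\,dS_G\wedge dS_{G'}=0 .\]
By $\Gamma$-invariance, integrating $K_0\,dS_G\wedge dS_{G'}$ over $M$ and over all such pairs is the same as integrating it over $\Hy$ and over the pairs whose common perpendicular has its midpoint in a fixed fundamental domain. The integral converges absolutely because $\ell$ is bounded, and so it vanishes.

Altogether $\int_M\langle\beta,\beta\rangle\geq-C\varepsilon^2\int_M\ell^2\,dA\geq-C'\varepsilon$.
\end{proof}

The area of $M$ is $2\pi|\chi|$. Apply the Cauchy--Schwarz inequality to $n$ in (\ref{square}), use Lemma \ref{pos}, and let $\varepsilon\to0$. We obtain
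\begin{equation}
\Vol\{H\leq k\}\geq Q(\mu,\mu)\geq\frac{[\sigma]^2}{2|\chi|}.
\label{chain}
\end{equation}
Letting $k$ decrease to $c$ proves Theorem A. \qed

\begin{Remark}{\rm
If a Finsler metric has $s_c=s_h$, the critical level has no conjugate points. Indeed, having a conjugate point is an open condition on the initial covector. If it held somewhere on the critical level, there would be an open set meeting that level and containing no initial covector of a ray, for any $k>c$ near $c$. By strict convexity, the polygons in Lemma \ref{vol} would then miss a volume bounded away from zero. This contradicts (\ref{chain}) as $k\to c$.}
\label{conj}
\end{Remark}

\subsection{Nonlinear actions on the plane}
We turn to Theorem B, with $g$ as the hyperbolic metric. Let $a_i,b_i$ be standard generators of $\Gamma$, with relation $\prod[a_i,b_i]=1$, and let $\rho_0:\Gamma\to SL(2,\re)$ be a lift of the inclusion in $PSL(2,\re)$. Let $q$ be a non-zero quadratic form on $\re^2$ preserved by $\rho_0(a_1)$; it has positive discriminant. Take a large integer $N$ and a polynomial $\varphi(I)=O(I^N)$. The time one map $T$ of the Hamiltonian $\varphi\circ q$ is an odd, analytic, area preserving diffeomorphism of $\re^2$ which commutes with $\rho_0(a_1)$. Hence
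\[\rho(b_1):=\rho_0(b_1)\circ T,\qquad\rho:=\rho_0\ \text{ on the other generators},\]
respects the relation and defines an action of $\Gamma$. It satisfies $\rho(\gamma)v=\rho_0(\gamma)v+O(|v|^{2N-1})$.

Choose $\zeta\in C_c^\infty(\Hy)$ whose $\Gamma$-translates add up to one. The odd maps
\[v\mapsto\sum_\gamma\zeta(\gamma^{-1}x)\,\rho_0(\gamma)\rho(\gamma)^{-1}v\]
have local inverses $\psi_x$ at the origin, and
\[\psi_x(w)=w+O(|w|^{2N-1}),\qquad\psi_{\gamma x}\circ\rho_0(\gamma)=\rho(\gamma)\circ\psi_x .\]
For $x=E\cdot i$ with $E\in SL(2,\re)$, put $|w|_x:=|E^{-1}w|$. Since $M$ is compact, $\psi_x(w)$ is defined equivariantly for $|w|_x<\delta_0$, with $\delta_0$ independent of $x$.

Let $\hat Y:=\{(x,w):|w|_x=1\}$, and let $Y$ be its quotient by $\Gamma$, acting on $w$ through $\rho_0$, and by $w\mapsto-w$. For $0<\delta<\delta_0$ define
\[P_\delta(x,w):=\psi_x(\delta w),\qquad\omega_\delta:=\delta^{-2}P_\delta^*(dv_1\wedge dv_2).\]
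The closed form $\omega_\delta$ descends to $Y$, where it equals $\omega_0+O(\delta^{2N-2})$ in every $C^j$ norm, with $\omega_0:=dw_1\wedge dw_2$.

For fixed $w$, the curve $\{x:|w|_x=1\}$ is a horocycle, with centre $\xi$ say. The map $(x,w)\mapsto\theta^0_\xi(x)$ identifies $Y$ with the unit cotangent bundle of $g$. The form $\omega_0$ and the restriction of $d\lambda-\pr^*\sigma$ are both $SL(2,\re)$-invariant on $\hat Y$, and their kernel is the horocycle direction. So the second equals $C_0\omega_0$ for a constant $C_0\neq0$.

\begin{Lemma}
If $N$ is large enough in terms of $r$, there are $C^r$ diffeomorphisms $\Psi_\delta$ of $Y$ with $\Psi_\delta^*\omega_0=\omega_\delta$, and $\Psi_\delta\to{\rm id}$ in $C^r$ as $\delta\to0$.
\label{wave}
\end{Lemma}

\begin{proof}
Fix a plane field on $Y$ transverse to $\ker\omega_0$. Let $Z_\delta$ and $Z_0$ be the vector fields in it determined by
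\[dP_\delta(Z_\delta)=\tfrac12\delta\,\partial_\delta P_\delta,\qquad dw(Z_0)=\tfrac12w .\]
They are well defined on $Y$ by equivariance, and $Z_\delta=Z_0+O(\delta^{2N-2})$ in every $C^j$ norm. The flow $g_t$ of $Z_0$ satisfies $w\circ g_t=e^{t/2}w$ and $g_t^*\omega_0=e^t\omega_0$. Put $\delta(t):=\delta e^{-t/2}$, and let $Z^t$ be the isotopy generated by $Z_{\delta(t)}$. Then
\begin{equation}
P_{\delta(t)}\circ Z^t=P_\delta .
\label{const}
\end{equation}
The isotopy $\Psi^t:=g_{-t}\circ Z^t$ is generated by $g_t^*(Z_{\delta(t)}-Z_0)$. Pulling back by $g_t$ multiplies $C^{r+1}$ norms by at most $Ce^{Ct}$, where $C$ depends on $r$ but not on $\varphi$. Take $N>C+1$. Then the $C^{r+1}$ norm of the generator has integral $O(\delta^{2N-2})$ over $t\geq0$. So $\Psi^t$ converges in $C^r$ to a diffeomorphism $\Psi_\delta$ close to the identity. By (\ref{const}),
\[\omega_\delta=e^{-t}(Z^t)^*\omega_{\delta(t)}=(\Psi^t)^*\big(\omega_0+e^{-t}g_t^*(\omega_{\delta(t)}-\omega_0)\big),\]
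and the last term tends to zero as $t\to\infty$.
\end{proof}

\begin{Lemma}
For small $\delta$ there is a Finsler metric, $C^\infty$ close to $g$, whose level $H=1/2$, with the form $d\lambda-\pr^*\sigma$, is smoothly isomorphic to $(Y,C_0\omega_\delta)$. It has $s_c=s_h=1$.
\label{fins}
\end{Lemma}

\begin{proof}
By Lemma \ref{wave}, $\omega_\delta$ is exact and has the same helicity as $\omega_0$, namely zero. By Hodge theory, $C_0(\omega_\delta-\omega_0)$ has a $C^\infty$ small primitive $\vartheta$. Extend it radially to a neighbourhood of $Y$ in $T^*M$. Moser's argument for the symplectic forms $d\lambda-\pr^*\sigma+t\,d\vartheta$ gives an embedding $\iota:Y\to T^*M$, $C^\infty$ close to the inclusion, with $\iota^*(d\lambda-\pr^*\sigma)=C_0\omega_\delta$. Its image is the unit cotangent bundle of a Finsler metric, and $s_h=1$. Theorem A gives $c\geq1/2$.

The graph of $\theta^0_\xi$ over $\Hy$ is Lagrangian, and so is its image under the lift of $\iota\circ\Psi_\delta^{-1}$. This lift is uniformly $C^1$ close to the inclusion, so the image is again a graph over $\Hy$. We obtain a $C^1$ primitive $\theta$ of $\sigma$ with $H(x,\theta_x)=1/2$ for all $x$. It can be uniformly approximated by smooth primitives, and thus $c\le1/2$.
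\end{proof}

Fix a small $\delta$, and let $\cO$ be the space of leaves of $\ker\omega_\delta$ in $\hat Y$. The map $w\circ\Psi_\delta$ identifies $\cO$ with $\re^2\setminus\{0\}$. Thus $\cO$ is an annulus, with a smooth structure and an area form inherited from $\hat Y$, and exactly one of its two ends has finite area. This identification is only $C^r$, whereas $P_\delta$ induces a {\it smooth} local diffeomorphism $P:\cO\to\re^2$. The map $P$ has constant Jacobian and carries the action of $\Gamma$ to $\rho$.

\begin{Lemma}
$P$ maps a neighbourhood of the end of finite area diffeomorphically onto a punctured neighbourhood of $0$, the end going to $0$.
\label{end}
\end{Lemma}

\begin{proof}
Every small $v\neq0$ can be written uniquely as $P_{\delta(t)}(o,w)$ with $t>0$ and $|w|_o=1$. Let $j(v)$ be the leaf through $(Z^t)^{-1}(o,w)$. By (\ref{const}), $P\circ j={\rm id}$. The construction of $\Psi_\delta$ gives $\Psi_\delta=g_{-t}\circ\Psi_{\delta(t)}\circ Z^t$, so the point of $\re^2\setminus\{0\}$ corresponding to $j(v)$ is $O(e^{-t/2})$. Hence $j$ extends to a continuous injection fixing $0$. It is open by invariance of domain.
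\end{proof}

\subsection{Birkhoff normal forms}
By Moser's theorem \cite{M}, near a hyperbolic fixed point with positive eigenvalues, an analytic area preserving map can be written in symplectic coordinates as
\[f(x,y)=\big(e^{\Lambda(xy)}x,\ e^{-\Lambda(xy)}y\big),\qquad\Lambda(0)>0 .\]
We need to know that $\Lambda$ is still an invariant after the fixed point is removed.

\begin{Lemma}
Let $f_1,f_2$ be two such normal forms, conjugated by a germ of homeomorphism $R$ at $0$. Suppose that, away from $0$, $R$ is smooth with constant Jacobian $\kappa\ne0$. Then $\Lambda_1(I)$ and $\Lambda_2(\kappa I)$ have the same Taylor series.
\label{birk}
\end{Lemma}

\begin{proof}
We start with an observation. Let $A(t,I)$ and $B(t,I)$ be smooth near $I=0$ and 1-periodic in $t$. Let $\Theta$ be continuous, with $\Theta(I)\to\infty$ as $I\downarrow0$. Suppose that $A(t,I)-B(t+\Theta(I),I)$ is independent of $t$ up to $O(I^\infty)$. Then the Taylor coefficients $A_j(t),B_j(t)$ in $I$ are constant. Indeed, assume this below order $j$, and let $I\to0$ through values with $\Theta(I)\equiv s$ modulo $1$. We find that $A_j(t)-B_j(t+s)$ is independent of $t$ for every $s$. Averaging over $s$ shows that $A_j$ is constant, and then so is $B_j$.

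The map $R$ preserves each axis. The statement is unaffected by composing $R$ with reflections in the axes, so we may assume that $R$ preserves the positive quadrant. On this quadrant put
\[I:=xy,\qquad t_i:=\frac{\log x}{\Lambda_i(I)},\qquad t_i':=-\frac{\log y}{\Lambda_i(I)}=t_i+\Theta_i(I),\]
where $\Theta_i(I):=-\log I/\Lambda_i(I)$. The map $f_i$ adds $1$ to $t_i$ and to $t_i'$. The pair $(t_i,I)$ is a smooth chart along the positive $x$-axis, and $(t_i',I)$ is one along the positive $y$-axis.

The $f_1$-invariant function $I\circ R$ is smooth along both half-axes. By the observation it equals $W(I)+O(I^\infty)$ for a smooth function $W$, with $W(0)=0$ and $W'(0)>0$. The functions $t_2\circ R-t_1$ and $t_2'\circ R-t_1'$ are also invariant, and they are smooth along the $x$-axis and the $y$-axis respectively. Up to $O(I^\infty)$, their difference is
\[\Theta_1(I)-\Theta_2(W(I))=\Big(\frac1{\Lambda_2(W(I))}-\frac1{\Lambda_1(I)}\Big)\log I+\frac{\log(W(I)/I)}{\Lambda_2(W(I))}.\]
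By the observation, both functions have constant Taylor coefficients. So this expression has an asymptotic power series in $I$, which forces $\Lambda_2\circ W=\Lambda_1+O(I^\infty)$. Finally $dx\wedge dy=\Lambda_i(I)\,dt_i\wedge dI$. Hence $(\Lambda_2\circ W)\,W'=\kappa\Lambda_1+O(I^\infty)$, and $W(I)=\kappa I+O(I^\infty)$.
\end{proof}

\subsection{End of the proof of Theorem B}
Use linear symplectic coordinates in which $\rho_0(b_1)$ is diagonal and expands $x$, and write $q=q_1x^2+q_2xy+q_3y^2$. Let $p_n$ be the coefficient of $(xy)^n$ in $q^n$. Then
\[\sum_np_nz^n=\big(1-2q_2z+(q_2^2-4q_1q_3)z^2\big)^{-1/2}.\]
This is not a polynomial, so infinitely many $p_n$ are non-zero. Choose such indices $N<n_1<\dots<n_d$, with $N$ large enough for Lemma \ref{wave}, and put
\[\varphi_a(I):=I^N+\sum_{i=1}^da_iI^{n_i},\qquad a=(a_1,\dots,a_d)\in[0,1]^d .\]
(From here on the $a_i$ denote these parameters.) One small $\delta$ serves for all $a$. Lemmas \ref{wave} and \ref{fins} give a smooth family $F_a$ near $g$ with $s_c=s_h=1$ and property (i).

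Let $\rho_a$ be the corresponding action. Let $\Lambda_a$ be the normal form series of $\pm\rho_a(b_1)$, the sign being chosen to make the eigenvalues positive. If we add $bI^n$ and higher terms to $\varphi$, the lowest order change in this map is composition with the time one map of $bq^n$. Birkhoff normalisation removes all of this Hamiltonian except its resonant part $bp_n(xy)^n$. So the series changes by $\pm nbp_nI^{n-1}+O(I^n)$, with a fixed sign. It follows that $a\mapsto\Lambda_a$ is injective, and that the coefficient of $I^{N-1}$ in $\Lambda_a$ is non-zero and independent of $a$.

Suppose there is a smooth orbit equivalence from the flow of $F_a$ to a second flow, which is either a member of the family or a horocycle flow. Let $\Gamma'$, $\rho'$ and $\cO'$ belong to the second flow; for a horocycle flow we take $\varphi=0$. The equivalence pulls back one closed 2-form to a multiple of the other. The factor is constant along orbits, and hence constant by minimality.

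The centre of $\pi_1(Y)$ is generated by the fibre, and it is preserved by isomorphisms. So the equivalence lifts to $\hat Y$, equivariantly up to sign with respect to an isomorphism $\Gamma\to\Gamma'$. It induces a diffeomorphism $\cO\to\cO'$ with constant Jacobian, which must match the ends of finite area. By Lemma \ref{end} we get a germ $R$, as in Lemma \ref{birk}, conjugating $\pm\rho_a(b_1)$ to $\pm\rho'(\gamma')$ for some $\gamma'\in\Gamma'$. Thus
\[\Lambda_a(I)=\Lambda_{\gamma'}(\kappa I)\]
for some $\kappa\neq0$, where $\Lambda_{\gamma'}$ is the series of $\pm\rho'(\gamma')$.

For a horocycle flow $\Lambda_{\gamma'}$ is constant, whereas $\Lambda_a$ is not. This proves (ii). For a fixed member of the family there are countably many choices of $\gamma'$. For each of them, the coefficient of $I^{N-1}$ leaves at most two values of $\kappa$, and then $\Lambda_a$ determines $a$. This proves (iii). \qed

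\begin{Remark}{\rm
To first order, deformations of $\rho_0$ by Hamiltonians of degree $2n$ are classified by $H^1(\Gamma,{\rm Sym}^{2n}\re^2)$. By the Eichler--Shimura isomorphism, this is the space of holomorphic differentials of degree $n+1$. The same spaces account for the discrete series obstructions to the cohomological equation of the horocycle flow \cite{FF}, and they appear in Hitchin's proposed Teichm\"uller space for $SL(\infty,\re)$ \cite{H}. The case $n=1$ gives the Riemannian extremals. We do not know whether every extremal in Theorem A comes from an action by smooth area preserving germs.}
\end{Remark}

\end{document}
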